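\documentclass[aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\di}{\mathrm{d}}
\newcommand{\sq}{{\rm sq}}

\begin{document}
\title{\boldmath On the exact mass--width band of the $\psi(2S)$-$\phi$ hadrocharmonium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hadrocharmonium is a compact $\bar cc$ state held inside a light hadron by a potential built from the hadron's energy-momentum-tensor densities. For the $\phi$-meson these densities are unknown, and only the volume integral of the potential is fixed. Scans over few-parameter models have suggested that the $J/\psi\,\phi$ width of a $\psi(2S)$-$\phi$ state is nevertheless an almost universal function of its mass. We replace the scans by optimal bounds. For all single-well potentials, with or without a repulsive core, we obtain the best upper bound on the width at every mass. For all monotone potentials, in a mass range that contains $X(4274)$, we determine the set of possible widths exactly. Its upper edge is given by the square well and its lower edge by the zero-range interaction. At the $X(4274)$ mass the edges differ by a factor between $3.3$ and $4.9$, depending on the polarizability. Without a condition on the shape, the volume integral does not restrict the width at all. We derive the resulting limits on the $J/\psi\,\phi$ branching fraction and on the chromoelectric polarizabilities.
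\end{abstract}

\maketitle

\section{Introduction}

The LHCb collaboration has resolved a series of structures in the $J/\psi\,\phi$ spectrum \cite{LHCb17,LHCb21}. One of them is the $1^{++}$ state $X(4274)$, whose mass and total width in the later analysis are $4294\pm4^{+3}_{-6}$~MeV and $53\pm5\pm5$~MeV. It has been discussed in the diquark picture \cite{Maiani}, as an excited charmonium \cite{Lu}, and as a threshold cusp \cite{Fu}.

Another possibility is a hadrocharmonium \cite{Voloshin,Dubynskiy}, a picture that has also been applied to the hidden-charm pentaquarks \cite{Eides,Perevalova}. Panteleeva, Perevalova, Polyakov and Schweitzer \cite{PPPS} proposed that $X(4274)$ is a $\psi(2S)$-$\phi$ bound state. They sampled a three-parameter model of the energy-momentum tensor (EMT) densities of the $\phi$-meson and found that the mass $M$ and the $J/\psi\,\phi$ width $\Gamma$ lie close to one curve. They attributed this approximate universality to the fixed volume integral of the potential.

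Recently Alharazin, Panteleeva and Perevalova \cite{APP} recalibrated the approach and restored the quark-mass term of the trace anomaly. In their ensembles the width at fixed mass changes by about $10\%$ with the structure of the light hadron, and they conclude that it measures a ratio of polarizabilities. Both results are numerical and depend on parametrizations of unknown form factors.

In this work we determine which widths are possible when the potential is not parametrized. We find the optimal upper bound for all potentials with a given number of wells, and the exact band for all monotone potentials under explicit conditions that hold for $X(4274)$. The band contains the width found in Ref.~\cite{PPPS}, but it is much wider than the scans suggest.

Some of our tools have precedents. Fourier transforms were bounded in terms of the decreasing rearrangement and the number of maxima of a function in Ref.~\cite{Berndt}, and related inequalities are known for unimodal probability densities \cite{Ushakov}. Our upper edge is akin to the reverse H\"older inequalities for Dirichlet eigenfunctions \cite{Payne,Chiti}, although here the potential varies and its integral is prescribed. Riccati and Wronskian arguments of the kind used below are standard in quarkonium physics \cite{Grosse}.

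\section{The effective interaction and the decay width}

The central $\psi(2S)$-$\phi$ potential and its volume integral are \cite{Eides,PPPS,APP}
\be\label{V}
V_{\rm eff}(r)=-\alpha(2S)\frac{4\pi^2}{b_0}\frac{g_c^2}{g_s^2}\bigl[\nu T_{00}(r)-3p(r)-\sigma_\phi(r)\bigr],\qquad
I\equiv-\!\int\!\di^3r\,V_{\rm eff}=\alpha(2S)\frac{4\pi^2}{b_0}\frac{g_c^2}{g_s^2}(\nu m_\phi-\sigma_\phi).
\ee
Here $\alpha(2S)$ is the chromoelectric polarizability, $b_0=9$, and $g_c$, $g_s$ are the strong couplings at the scales of the two hadrons. The functions $T_{00}$, $p$ and $\sigma_\phi(r)$ are the energy density, the pressure and the scalar density, with integrals $m_\phi$, $0$ and $\sigma_\phi$.

The inputs of Ref.~\cite{PPPS} are $\alpha(2S)=17\,{\rm GeV}^{-3}$, $g_s=g_c$, $\nu=1.5$, $\sigma_\phi=0$, and give $I=114\,{\rm GeV}^{-2}$. The central inputs of Ref.~\cite{APP} are $\alpha(2S)=10.9\,{\rm GeV}^{-3}$, $g_s^2/g_c^2=1.37$, $\nu=1.35$, $\sigma_\phi=260$~MeV, and give $I=39\,{\rm GeV}^{-2}$.

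We write $m_J$, $m_\psi$ for the masses of $J/\psi$ and $\psi(2S)$, and $\mu_1=0.767$~GeV, $\mu_2=0.799$~GeV for their reduced masses with the $\phi$-meson. For $m_J+m_\phi<M<m_\psi+m_\phi$ the binding momentum $\kappa$ and the decay momentum $q$ are given by
\be
\kappa^2=2\mu_2(m_\psi+m_\phi-M),\qquad q^2=2\mu_1(M-m_J-m_\phi).
\ee
With $U=-2\mu_2V_{\rm eff}$, the reduced $s$-wave function obeys
\be\label{SE}
u''=(\kappa^2-U)\,u,\qquad u(0)=0,\qquad \int_0^\infty\!\di r\,r^2U=J\equiv\frac{\mu_2I}{2\pi}.
\ee

The decay is induced by $\varepsilon V_{\rm eff}$, where $\varepsilon=|\alpha(2S\to1S)|/\alpha(2S)$. Let $s(r)=\sin qr$, $\la f,g\ra=\int_0^\infty fg\,\di r$ and $\|f\|^2=\la f,f\ra$. The first-order width used in Refs.~\cite{PPPS,APP} is
\be\label{width}
\Gamma=\frac{\varepsilon^2\mu_1}{\mu_2^2\,q}\,\frac{\la Uu,s\ra^2}{\|u\|^2}
=\frac{\varepsilon^2\mu_1(\kappa^2+q^2)^2}{\mu_2^2\,q}\,\frac{\la u,s\ra^2}{\|u\|^2}.
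\ee
Our results are statements about Eqs.~(\ref{SE}) and (\ref{width}). They inherit the heavy-quark and non-relativistic approximations behind these equations.

\section{\boldmath Assumptions on the densities in the $\phi$-meson}

Every potential with the right volume integral arises from densities that satisfy the sum rules. One may choose $T_{00}$ and $\sigma_\phi(r)$ and solve Eq.~(\ref{V}) for $p$, whose integral then vanishes. We therefore formulate our assumptions for $U$. We always take it to be bounded, piecewise continuous, integrable over space and vanishing at infinity.

We say that the potential has \emph{$k$ wells} if the classically allowed region $U>\kappa^2$ consists of $k$ intervals. A single-well potential may have a repulsive core, a barrier and a tail of either sign.

The model of Ref.~\cite{PPPS} has $k\le2$. There $U-\kappa^2$ is a combination of $1$, $e^{-M_1r}$, $e^{-M_2r}$ and $re^{-M_2r}$, with $M_1$ and $M_2$ the multipole masses, and so has at most three zeros. The same count gives $k=1$ whenever the core is repulsive.

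We call the potential \emph{monotone} if $U$ is non-increasing, so that the attraction weakens with distance. Exponential, Gaussian and Woods--Saxon profiles are examples, as are all their positive superpositions.

The square well will play a special role. It has $U_\sq=\kappa^2+K^2$ for $r<R$ and $U_\sq=0$ for $r>R$, where $K$ and $R$ are fixed by
\be\label{sq}
K\cot KR=-\kappa,\qquad \frac\pi2<KR<\pi,\qquad \frac13(\kappa^2+K^2)R^3=J .
\ee
At fixed $\kappa$ both $KR$ and $(\kappa^2+K^2)R^3$ increase with $R$, so the solution is unique. The ground state is $u_0=\sin Kr$ inside and $u_0=e^{-\kappa(r-R)}\sin KR$ outside. It satisfies $\sin^2KR=K^2/(K^2+\kappa^2)$ and
\be\label{sqint}
\|u_0\|^2=\frac{1+\kappa R}{2\kappa},\qquad
\la u_0,s\ra=\frac{K^2+\kappa^2}{K^2-q^2}\,S(R)\sin KR,\qquad
S(r)\equiv\frac{\kappa\sin qr+q\cos qr}{\kappa^2+q^2}.
\ee

\section{\boldmath Allowed masses and partial widths of the $\psi(2S)$-$\phi$ hadrocharmonium}

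Our first result holds for every mass.

\medskip\noindent{\bf Theorem 1.} \emph{An $s$-wave state with $n_r$ radial nodes in a potential with $k$ wells satisfies}
\be\label{T1}
\Gamma\le(k+n_r)\,\Gamma_1,\qquad \Gamma_1=\frac{\pi\varepsilon^2\mu_1}{2\mu_2^2}\,\frac{(\kappa^2+q^2)^2}{q^2}.
\ee
\emph{For given $M$, $I$ and $k$, every value in $0<\Gamma<k\Gamma_1$ is the width of the ground state of such a potential.}
\medskip

Since $\mu_1\approx\mu_2$, the bound for the ground state of a single well is approximately
\be
\Gamma\,(M-m_J-m_\phi)\lesssim\pi\varepsilon^2(m_\psi-m_J)^2 .
\ee
If $k$ is unrestricted, every positive width occurs at every mass. The normalization in Eq.~(\ref{V}) therefore cannot by itself be the origin of a mass--width relation.

For monotone potentials the normalization does matter, and we obtain our main result.

\medskip\noindent{\bf Theorem 2.} \emph{Let $r_1=5/(2q)$, let $K$ and $R$ be given by Eq.~(\ref{sq}), and assume}
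\begin{align}
&q\le\tfrac34\kappa, && J\le(\kappa-q)\,r_1^2\Bigl[1+\tfrac13\sqrt{(2\kappa+q)r_1}\Bigr]^2,\label{c1}\\
&\kappa R\ge\tfrac85, && q^2\le K^2\frac{\kappa R}{1+\kappa R}.\label{c2}
\end{align}
\emph{Then every monotone potential with volume integral $-I$ and ground-state mass $M$ gives}
\be\label{T2}
\Gamma_0\le\Gamma\le\Gamma_\sq,\qquad
\Gamma_0=\frac{2\varepsilon^2\mu_1\kappa q}{\mu_2^2},\qquad
\Gamma_\sq=\Gamma_0\,\frac{K^2(K^2+\kappa^2)\bigl(\cos qR+\frac\kappa q\sin qR\bigr)^2}{(1+\kappa R)(K^2-q^2)^2}.
\ee
\emph{Every value in $\Gamma_0<\Gamma\le\Gamma_\sq$ occurs.}
\medskip

Here $\Gamma_0$ is the width of the zero-range wave function $u=e^{-\kappa r}$, and $\Gamma_\sq$ is that of the square well. The assumptions hold throughout the region
\be\label{region}
m_J+m_\phi<M\le4.30\ {\rm GeV},\qquad 39\ {\rm GeV}^{-2}\le I\le114\ {\rm GeV}^{-2}.
\ee
Indeed, in GeV units this region has $\kappa>0.804$, $q<0.531$ and $4.95<J<14.5$. The bound on $J$ in (\ref{c1}) then exceeds $25$. The condition $\kappa R\ge8/5$ follows from $\kappa J>3.95$. Finally, $K$ increases with $\kappa$ and decreases with $J$, which gives $K>0.71$ and hence $8K^2/13>q^2$.

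In the rest of this section we prove the inequalities and then consider the final-state interaction. Appendix~\ref{AppC} shows that all the stated widths occur.

\subsection{Potentials with a given number of wells}\label{wells}

Put $N=k+n_r$. The nodes cut the allowed region into at most $N$ intervals, on each of which $|u|$ is concave. Each of these meets at most one component of a level set $\{|u|>y\}$. Conversely, every component meets the allowed region, because otherwise $|u|$ would be convex on it and could not exceed its end values. So a level set has at most $N$ components.

On an interval of length $l$ the integral of $s$ is bounded in modulus by
\be\label{H}
H(l)=\frac2q\sin\frac{\min(ql,\pi)}2 .
\ee
Let $l(y)$ be the total length of $\{|u|>y\}$, and let $u^*$ be the decreasing rearrangement of $|u|$. We write $u$ as an integral over its level sets and use the concavity of $H$:
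\be\label{layer}
|\la u,s\ra|\le\int_0^\infty\!\di y\,NH\Bigl(\frac{l(y)}N\Bigr)
=\int_0^{N\pi/q}\!\di r\,u^*(r)\cos\frac{qr}{2N}\le\|u\|\sqrt{\frac{N\pi}{2q}} .
\ee
The last step is the Schwarz inequality. Inserting this in Eq.~(\ref{width}) proves Eq.~(\ref{T1}).

\subsection{The lower edge for monotone potentials}

From now on $U$ is monotone, $u>0$ is its ground state and $w=u'/u$. Appendix~\ref{AppA} shows that $w$ decreases monotonically to $-\kappa$, and that
\be\label{inside}
\frac{u(tr)}{u(r)}\ge t\Bigl[1+\tfrac12\bigl(1-rw(r)\bigr)(1-t^2)\Bigr],\qquad 0\le t\le1 .
\ee
It also shows that the second condition in (\ref{c1}) implies $w(r_1)\le-q$.

We have $u(r)=\int\di r'\,G(r,r')U(r')u(r')$ with $G=\kappa^{-1}e^{-\kappa r_>}\sinh\kappa r_<$. The triangle inequality gives
\be
\sqrt{2\kappa}\,\|u\|\le\la Uu,\rho\ra,\qquad
\rho(r)^2\equiv2\kappa\|G(\cdot,r)\|^2=r^2\int_0^1\!\di t\;2t\,e^{-2\kappa rt}.
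\ee
Compare the density $2t$ on $[0,1]$ with the symmetric triangular density on $[0,4/3]$. Both have unit mass and mean $2/3$, and the second minus the first has the signs $+,-,+$. The triangular density therefore gives the larger mean to any convex function. Thus $\rho\le(1-e^{-4\kappa r/3})/(4\kappa/3)$. With $z=qr$ and $\kappa\ge4q/3$ it follows that
\be
s-q\rho\ge\theta(z)\equiv\sin z-\tfrac9{16}\bigl(1-e^{-16z/9}\bigr).
\ee

On $[0,5/2]$ we have $\theta\ge0$, since $\theta$ first rises and then falls, and $\theta(5/2)>0$. In this range Eq.~(\ref{inside}) and $r_1w(r_1)\le-5/2$ give $Uu\ge U(r_1)u(r_1)(1.1z-0.112z^3)$.

For $z>5/2$ we have $Uu\le U(r_1)u(r_1)e^{5/2-z}$. The negative part of $\theta$ is at most $\sin\frac52-\sin z$ up to $z=2\pi$, and at most $1+\sin\frac52-\sin z$ beyond. The integrals over the two ranges are elementary:
\be
\int_0^{5/2}\!\di z\,(1.1z-0.112z^3)\,\theta(z)>0.79,\qquad
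\tfrac12\bigl(\sin\tfrac52-\cos\tfrac52\bigr)+e^{5/2-2\pi}<0.73 .
\ee
Hence $\la Uu,s-q\rho\ra\ge0$, so that $\la Uu,s\ra\ge q\sqrt{2\kappa}\,\|u\|$. This proves $\Gamma\ge\Gamma_0$ and shows that $\la u,s\ra>0$. Only the conditions (\ref{c1}) were used.

\subsection{The upper edge for monotone potentials}

Define
\be
c=\frac{\la u_0,s\ra}{\|u_0\|^2},\qquad c_0=\frac{\la u_0,r\ra}{\|u_0\|^2},\qquad
T(r)=\int_0^r\!\di r'\,u_0\,(cu_0-s),\qquad T_0(r)=\int_0^r\!\di r'\,u_0\,(c_0u_0-r').
\ee
We shall prove $\la u,s\ra\le c\la u,u_0\ra$. Since $\la u,s\ra>0$, the Schwarz inequality and Eq.~(\ref{sqint}) then give $\Gamma\le\Gamma_\sq$.

The volume integral enters through the $q\to0$ form of this inequality. In Appendix~\ref{AppB} we prove that $\kappa R\ge8/5$ implies
\be\label{thr}
\la u,r\ra\le c_0\la u,u_0\ra\qquad\text{and}\qquad w(R)<0 .
\ee
Let $f=u/u_0$. After an integration by parts, the first statement reads $\la f',T_0\ra\le0$, and our goal reads $\la f',T\ra\le0$. Note that $T_0>0$, because $u_0/r$ decreases and $T_0$ vanishes at both ends.

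\emph{Sign of $f'$.} The Wronskian $u_0^2f'$ vanishes at $0$ and $\infty$ and has the derivative $(U_\sq-U)uu_0$. The factor $U_\sq-U$ is non-decreasing for $r<R$ and non-positive for $r>R$. So there is an $r_\times\le R$ with $f'\le0$ below it and $f'\ge0$ above it. If $r_\times=0$, then $\la f',T_0\ra\le0$ forces $f$ to be constant and we are done. Assume $r_\times>0$.

\emph{Sign of $T-\gamma T_0$.} Let $r_0<\pi/q$ be the first zero of $S$. From $q<K$ we get $r_0>R$ and $c>0$. For $r\ge R$ one has $T=u_0\,(S-cu_0/2\kappa)$. Therefore $T(r_0)<0$, while
\be
T(R)=u_0(R)S(R)\Bigl[1-\frac{K^2}{(K^2-q^2)(1+\kappa R)}\Bigr]\ge0
\ee
by (\ref{c2}). For any $\gamma\ge0$ we write
\be
(T-\gamma T_0)'=ru_0\,B,\qquad B=(c-\gamma c_0)\frac{u_0}r-\frac sr+\gamma .
\ee
The ratio
\be
\frac{(s/r)'}{(u_0/r)'}=\frac{\int_0^r\di r'\,r'q^2s}{\int_0^r\di r'\,r'(U_\sq-\kappa^2)u_0}
\ee
increases strictly on $(0,r_0)$. For $r<R$ this is because $\sin qr/\sin Kr$ increases. For $r>R$ the numerator grows and the positive denominator shrinks.

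Thus $B$ first falls and then rises, where either part may be absent, and its signs follow the order $+,-,+$. The function $T-\gamma T_0$ starts at zero and is negative at $r_0$. It therefore has at most one zero in $(0,r_0)$, is positive before such a zero and is negative after it. Taking $\gamma=0$ shows that $T\ge0$ on $(0,R]$.

We now choose $\gamma=T(r_\times)/T_0(r_\times)\ge0$. Then $f'\,(T-\gamma T_0)\le0$ on all of $(0,r_0)$.

\emph{The tail.} For $r>r_0$ we have $f'T\le vS$, where $v=u\,(w+\kappa)$ is non-negative and non-increasing because $w(R)<0$. Since $\int_{r_0}^rS\le0$ for all $r>r_0$, the second mean value theorem gives $\int_{r_0}^\infty f'T\le0$. Altogether,
\be
\la f',T\ra\le\int_0^{r_0}\!\di r\,f'T\le\gamma\int_0^{r_0}\!\di r\,f'T_0\le\gamma\la f',T_0\ra\le0 .
\ee
This completes the proof of Eq.~(\ref{T2}).

\subsection{Final-state interaction}

Equation~(\ref{width}) treats the outgoing $J/\psi\,\phi$ pair as free. To include its interaction one replaces $s$ by the regular solution $\chi$, of unit asymptotic amplitude, of
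\be
\chi''=-(q^2+\lambda U)\chi,\qquad \lambda=\frac{\mu_1\alpha(1S)}{\mu_2\alpha(2S)}.
\ee
For the ground state of any monotone potential, any mass and $0\le\lambda<1$, we find
\be\label{FSI}
\Gamma_{\rm FSI}\le\frac{\Gamma_1}{(1-\lambda)^2}.
\ee

The two wave equations give $\la Uu,\chi\ra=(\kappa^2+q^2)\la u,\chi\ra/(1-\lambda)$. By Sec.~\ref{wells} it is thus enough to show that Eq.~(\ref{H}) also bounds the integrals of $\chi$.

The Sonin function $\chi^2+\chi'^2/(q^2+\lambda U)$ is non-decreasing and tends to $1$ \cite{Szego}. Each arch of $|\chi|$ therefore has a height $h\le1$. Within an arch $\chi'^2\ge q^2(h^2-\chi^2)$, so the set $|\chi|>y$ has length at most $(2/q)\arccos y$. Any piece of length $l$ of one arch hence has area at most $H(l)$.

Reflection about a zero and Sturm comparison show that successive arches have non-decreasing areas \cite{Makai}. An integral across several arches is then an alternating sum, whose modulus does not exceed the larger of its last two terms. This proves Eq.~(\ref{FSI}). We do not claim that it is optimal for $\lambda>0$.

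\section{Discussion of results and conclusions}

Table~\ref{tab} evaluates the closed formulas (\ref{T1}) and (\ref{T2}) for $X(4274)$. With the inputs of Ref.~\cite{PPPS}, monotone potentials give exactly the widths between $14$ and $69$~MeV. With those of Ref.~\cite{APP} they give the widths between $2.3$ and $7.8$~MeV.

\begin{table}[h]
\caption{\label{tab}Optimal bounds at $M=4294$~MeV. Monotone potentials fill the interval from $\Gamma_0$ to $\Gamma_\sq$, and single-well potentials the interval from $0$ to $\Gamma_1$. Uncertainties of the inputs are not included.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
Inputs & $I$ & $\varepsilon$ & $R$ & $\Gamma_0/\varepsilon^2$ & $\Gamma_\sq/\varepsilon^2$ & $\Gamma_1/\varepsilon^2$ & $\Gamma_0$ to $\Gamma_\sq$ & $\Gamma_1$\\
 & (GeV$^{-2}$) & & (fm) & (GeV) & (GeV) & (GeV) & (MeV) & (MeV)\\ \hline
Ref.~\cite{PPPS} & 114 & 2/17 & 0.66 & 1.02 & 4.99 & 5.99 & 14 to 69 & 83\\
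Ref.~\cite{APP} & 39 & 0.048 & 0.39 & 1.02 & 3.37 & 5.99 & 2.3 to 7.8 & 14
\end{tabular}
\end{ruledtabular}
\end{table}

The narrow spread found in Refs.~\cite{PPPS,APP} is thus a property of the form factors that were sampled. If only monotonicity is assumed, a measured partial width fixes $\varepsilon$ within a factor $\sqrt{\Gamma_\sq/\Gamma_0}$, which is $2.2$ and $1.8$ for the two sets of inputs. Widths close to $\Gamma_0$ arise from a narrow core with a shallow extended tail, and physical information on the size of the $\phi$-meson could raise this edge. However, a core of radius $0.14$~fm, the resolution adopted in Ref.~\cite{APP}, together with such a tail still gives $\Gamma/\varepsilon^2\approx1.7$~GeV. This is about half of the smaller of the two upper edges.

The bounds allow tests of the $\psi(2S)$-$\phi$ assignment that need no model of the $\phi$-meson. We quote them for the width (\ref{width}) and the central value $\Gamma_{\rm tot}=53$~MeV.

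First, the partial width cannot exceed the total width. For a monotone potential the lower edge then requires $\varepsilon\le0.23$.

Second, the ground state of any single-well potential has
\be
\mathcal B\bigl(X(4274)\to J/\psi\,\phi\bigr)\le(\varepsilon/0.094)^2 ,
\ee
whatever the values of $\nu$, $g_c/g_s$ and $\sigma_\phi$. Reference~\cite{APP} infers $\varepsilon\le0.065^{+0.026}_{-0.016}$ from the width of $P_c(4457)$. At the central value of this limit we get $\mathcal B\le0.48$. For monotone potentials with $I=39\,{\rm GeV}^{-2}$ this improves to $\mathcal B\le0.27$.

With $\alpha(1S)=2.3\,{\rm GeV}^{-3}$ \cite{APP}, Eq.~(\ref{FSI}) shows that the final-state interaction cannot raise the width of a monotone potential above $1.6\,\Gamma_1$.

Our proofs use no property specific to the $\phi$-meson. For example, Theorem~1 gives $\Gamma/\varepsilon^2\le2.45$~GeV for $P_c(4457)\to J/\psi\,p$ in any single-well potential, to be compared with $1.54$~GeV from the nucleon densities of Ref.~\cite{APP}. We have not determined the exact monotone band outside the conditions (\ref{c1}) and (\ref{c2}), nor in the presence of the final-state interaction.

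\appendix

\section{Ground states of monotone potentials}\label{AppA}

\emph{Monotonicity of $w$.} The function $(u'+\kappa u)e^{-\kappa r}$ is non-increasing and tends to zero, so $w\ge-\kappa$. Suppose that $k_0^2=\kappa^2-U>0$ at some point. From there on $(u'+k_0u)e^{-k_0r}$ is non-decreasing and tends to zero, so $w\le-k_0$ at that point. Hence $w'=\kappa^2-U-w^2\le0$ everywhere, and $w\to-\kappa$. In particular $u$ is log-concave.

\emph{Proof of Eq.~(\ref{inside}).} For $\Psi=u/r$ we have $-r^2\Psi'=\int_0^r\di r'\,r'^2(U-\kappa^2)\Psi$. This integral rises from zero and then falls to zero, so $\Psi'\le0$. The function $(U-\kappa^2)\Psi$ is thus non-increasing while it is positive, and non-positive afterwards. Its value at $r$ never exceeds its average over the ball of radius $r$, which is $-3\Psi'/r\ge0$. That average is therefore non-increasing, so $\Psi$ is convex as a function of $r^2$. Equation~(\ref{inside}) states that it lies above its tangent.

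\emph{A lower bound on $J$.} Suppose that $w(a)=-\omega$ with $0\le\omega<\kappa$, and let $\bar U$ be the average of $U$ over the ball of radius $a$. For $r>a$ the function $y=-w$ rises from $\omega$ to $\kappa$, with $y'=U-\kappa^2+y^2$ and $U\le\bar U$. This requires $\bar U>\kappa^2-\omega^2$.

The function $L(r)=\int_\omega^{y(r)}\di y/(\bar U-\kappa^2+y^2)$ obeys $0\le L'\le U/\bar U\le1$. Hence $Ur^2\ge\bar U(a+L)^2L'$. We integrate, add the contribution of the ball, and apply Jensen's inequality to $L(\infty)$:
\be\label{Jlow}
J\ge\tfrac13\bar U\,(a+\ell)^3,\qquad
\ell=\frac{\kappa-\omega}{\bar U-A},\qquad A=\tfrac13(\kappa-\omega)(2\kappa+\omega).
\ee
Using $(a+\ell)^3>a^3+3a^2\ell$ and minimizing over $\bar U>A$, we obtain
\be
J>(\kappa-\omega)\,a^2\Bigl[1+\tfrac13\sqrt{(2\kappa+\omega)a}\Bigr]^2 .
\ee
If $w(r_1)>-q$, this would hold with $\omega=q$ and some $a>r_1$, in contradiction with (\ref{c1}).

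\section{\boldmath The upper edge in the limit $q\to0$}\label{AppB}

Here we prove Eq.~(\ref{thr}). We use units with $\kappa=1$ and put $X=KR$ and $b=-\cos X=\sin X/K$, so that $R=-X\cot X$. At $R=8/5$ one has $X\approx2.1997$ and $b\approx0.588$. For $R\ge8/5$ we have $\di R/\di X=X/\sin^2X-\cot X>4$. The $X$-derivatives of $X^2$ and $X^2/(1+b)$ are smaller than $8$ and $4$, respectively. Hence
\be\label{Xb}
X^2\le4.84+2(R-1.6),\qquad \frac{X^2}{1+b}-1-R<\frac12 .
\ee

\subsection{The slope of the wave function}

Let $n=-Rw(R)$ and $Y=R^2(\bar U-1)$, where $\bar U$ is the average of $U$ over the ball of radius $R$. We claim that
\be\label{nY}
n>\tfrac47,\qquad\text{and}\qquad -n^2<Y\le6n-3.12\quad\text{if}\quad n<\tfrac{11}8 .
\ee

Assume first that $0\le n<11/8$. The bound $Y>-n^2$ was shown in Appendix~\ref{AppA}. With $m=(R^2+Rn+n^2)/3$, Eqs.~(\ref{sq}) and (\ref{Jlow}) give
\be
R^2+X^2\ge(R^2+Y)\Bigl(1+\frac{R-n}{Y+m}\Bigr)^3
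\ge R^2+Y+3(R-n)+\frac{(R-n)^2(2R+n+3)}{Y+m}.
\ee
By Eq.~(\ref{Xb}) this implies $Y\le0.04+3n$. We insert this value in the last denominator. The last term then increases with $R$, so we may evaluate it at $R=1.6$:
\be
Y\le0.04+3n-(1.6-n)^2F(n),\qquad F(n)=\frac{3(6.2+n)}{2.68+10.6n+n^2}.
\ee
The function $F$ decreases, with $F(4/7)>2.24$ and $F(1.06)>1.44$. There are three cases.
\begin{itemize}
\item For $n\le4/7$ we get $Y<-0.6$, which contradicts $Y>-n^2$.
\item For $4/7<n\le1.06$ the claim follows from $1.44d^2-3d+1.64>0$ with $d=1.6-n$.
\item For $n>1.06$ it follows from $Y\le0.04+3n$.
\end{itemize}
If $n<0$, then $w$ vanishes at some $R'>R$. The square well of radius $R'$ with the same $\kappa$ has a larger volume integral than $U$. The argument above therefore applies at $R'$ with $n=0$ and gives a contradiction. This proves Eq.~(\ref{nY}).

\subsection{A family of test functions}

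Let $j_0(x)=\sin x/x$ and $g(x)=\beta j_0(x)-\cos x-b$ with $0\le\beta\le1+b$. Define
\be
\zeta(r)=\frac{r\,g(Kr)}{K^2b}\quad(r\le R),\qquad
\zeta(r)=r\bigl(1-e^{R-r}\bigr)+\frac{\beta}{K^2}\,e^{R-r}\quad(r\ge R).
\ee
Differentiation shows that $\zeta$ and $\zeta'$ are continuous and that $\zeta''+(U_\sq-1)\zeta=(2/\sin X)\,u_0-r$. Pairing this equation with $u_0$ gives $c_0=2/\sin X$. Pairing it with $u$ gives
\be\label{pair}
\la u,c_0u_0-r\ra=\int_0^\infty\!\di r\,r^2\,(U_\sq-U)\,Z,\qquad Z=u\,\xi,\qquad \xi=\zeta/r^2 .
\ee

The function $\xi$ is concave on $(0,R]$. To see this, note that
\be
x^3(g/x)''=2g(0)+\int_0^x\!\di t\,t^2\bigl[\beta j_0'''(t)-\sin t\bigr]\le\int_0^x\!\di t\,t^2\bigl[2j_0'''(t)-\sin t\bigr]
\ee
for $x\le\pi$, since $g(0)\le0$, $\beta\le2$ and $j_0'''(t)=\int_0^1\di y\,y^3\sin ty\ge0$. The ratio $j_0'''(t)/\sin t$ increases, so the last integrand is first negative and then positive. Its integral up to $\pi$ is $8-\pi^2<0$. The right-hand side is therefore negative for $0<x\le\pi$.

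\subsection{Choice of the test function}

Let $\bar Z$ be the average of $Z$ over the ball of radius $R$. We show that $\bar Z=Z(R)$ for some $\beta\in(0,1+b]$. At $\beta=0$ we have $\bar Z<0=Z(R)$. By continuity it suffices to prove $\Lambda\equiv\bar Z/Z(R)\ge1$ at $\beta=1+b$.

For this value of $\beta$,
\be
\frac{g(x)}{x^2}=\sum_{j\ge1}(-1)^{j-1}\frac{2j-b}{(2j+1)!}\,x^{2j-2}.
\ee
For $x\le\pi$ the second derivative with respect to $x^2$ is an alternating series with a positive first term, in which each term is at most $0.6$ times the previous one in modulus. So $g/x^2$ is convex in $x^2$. Moreover, $Xg'(X)/g(X)=X^2/(1+b)-1-R<1/2$ by Eq.~(\ref{Xb}). The tangent at $x=X$ then gives $g(tX)/g(X)\ge t^2(7-3t^2)/4$. With $\hat u(t)=u(tR)/u(R)$ we obtain
\be\label{Lam}
\Lambda\ge\frac34\int_0^1\!\di t\,t^3(7-3t^2)\,\hat u .
\ee
Equation~(\ref{inside}) yields
\be\label{mom}
\int_0^1\!\di t\,t^3\hat u\ge\frac{8+n}{35},\qquad \int_0^1\!\di t\,t^3(1-t^2)\,\hat u\ge\frac{22+4n}{315}.
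\ee
Hence $\Lambda\ge(118+16n)/140$, which settles the case $n\ge11/8$.

For $n<11/8$ the function $r^3u$ increases on $(0,R)$, while $U-1$ is non-increasing. Chebyshev's integral inequality with the weight $r^2$ gives $\int_0^R(U-1)ur^5\le(\bar U-1)\int_0^Rur^5$. We insert $(U-1)u=-u''$ and integrate by parts:
\be
\int_0^1\!\di t\,(20t^3+Yt^5)\,\hat u\ge5+n .
\ee
Now decompose
\be
\frac{t^3(7-3t^2)}4=\frac{20t^3+Yt^5}{20+Y}+\Bigl(\frac74-\frac{20}{20+Y}\Bigr)t^3(1-t^2).
\ee
Both coefficients are positive because $Y>-2$. With Eqs.~(\ref{Lam}) and (\ref{mom}) this gives
\be
\Lambda\ge\frac{11+2n}{30}+\frac{227+47n}{21(20+Y)} .
\ee
The right-hand side is at least $1$ if $Y\le(750n-390)/(133-14n)$. For $4/7<n<11/8$ this bound exceeds $6n-3.12$, so Eq.~(\ref{nY}) proves $\Lambda\ge1$.

\subsection{Positivity}

Fix $\beta$ so that $\bar Z=Z(R)\equiv\eta>0$, and let $\Phi(r)=\int_0^r\di r'\,r'^2(\eta-Z)$. Then $\Phi(0)=\Phi(R)=0$. We show that $\Phi\ge0$ everywhere.

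In $(0,R]$ the function $Z=u\xi$ is positive on an interval ending at $R$, and it is log-concave there. The set where $Z\ge\eta$ is thus an interval ending at $R$. It has non-zero length because $\bar Z=\eta$. So $\Phi$ first rises and then falls, which gives $\Phi\ge0$ on $[0,R]$. It also follows that $Z'(R)\le0$.

For $r>R$ put $t=r-R$, $E=e^{-t}$, $y=R/r$ and $\omega=n/R$. Then $\xi=(1-E)/r+\xi(R)y^2E$, and $Z'(R)\le0$ means $1/R\le\xi(R)(1+\omega+2/R)$. Using $1-y=yt/R$ we find
\begin{align}
\frac{\xi(r)}{\xi(R)}-1-\omega t
&\le\frac yR\Bigl[2(1-E)-t(1+E)+\frac{yt^2E}R\Bigr]-\omega y\Bigl[\frac{t^2}R+t-1+E\Bigr]\nonumber\\
&\le yt^2E\Bigl[\frac1{R^2}-\omega\Bigl(\frac1R+\frac12\Bigr)\Bigr].
\end{align}
The second line uses $2(1-E)\le t(1+E)$ and $t-1+E\ge t^2E/2$. The last bracket is negative because $n>4/7>2/(R+2)$. Since $u(r)\le u(R)e^{-\omega t}$, we obtain $Z\le\eta\,(1+\omega t)e^{-\omega t}\le\eta$. Hence $\Phi\ge0$ for $r>R$ as well.

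Finally we insert $r^2Z=\eta r^2-\Phi'$ in Eq.~(\ref{pair}). The term with $\eta$ vanishes because $U$ and $U_\sq$ have the same volume integral. The term $\la U_\sq,\Phi'\ra$ vanishes because $\Phi(R)=0$. Each level set $\{U>y\}$ is an interval $(0,r_y)$, so
\be
\la u,c_0u_0-r\ra=\la U,\Phi'\ra=\int_0^\infty\!\di y\,\Phi(r_y)\ge0 .
\ee
Together with $n>0$, this is Eq.~(\ref{thr}).

\section{Potentials that fill the allowed intervals}\label{AppC}

Let $U_*$ be bounded and of finite range, with ground-state momentum $\kappa$ and $\int r^2U_*\,\di r=J_*$. For large $L$ define
\be
U=\gamma U_*+\frac{3(J-\gamma J_*)}{L^3}\,\Theta(L-r),
\ee
where $\Theta$ is the step function. This potential has the required volume integral, and the added term is uniformly of order $L^{-3}$.

The ground-state energy has a non-zero $\gamma$-derivative near $\gamma=1$, because $\la u,U_*u\ra=\|u'\|^2+\kappa^2\|u\|^2>0$ for the ground state of $U_*$. So there is a unique $\gamma=1+{\cal O}(L^{-3})$ that restores the mass. As $L\to\infty$ the wave function converges in norm, and by the first form of Eq.~(\ref{width}) so does $\Gamma$. The construction is continuous, and the convergence uniform, along any compact continuous family of potentials $U_*$. Every width strictly between two widths of such a family is therefore realized with the exact values of $M$ and $I$.

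For Theorem~2, let $U_*$ run through the square wells with binding momentum $\kappa$ and radius smaller than $R$. Then $J_*<J$, so $U$ is monotone. As the radius goes from $0$ to $R$, the width of $U_*$ goes continuously from $\Gamma_0$ to $\Gamma_\sq$. The endpoint $\Gamma_\sq$ is attained by $U_\sq$ itself.

For Theorem~1, take $q_*\ge q$ and a small $\delta>0$. Let $u$ equal $\sin q_*r$ on the parts of its first $k$ positive arches that lie above $\delta$, and on the initial rise from $r=0$. Join these pieces by positive arcs with $u''>0$, keeping $u$ and $u'$ continuous. After the last arch, attach another such arc that ends in a multiple of $e^{-\kappa r}$.

The potential $U_*=\kappa^2-u''/u$ has finite range and $k$ wells, and $u>0$ is its ground state. Since $|U_*-\kappa^2|$ is bounded away from zero, the modification above preserves the number of wells. For $q_*=q$ and $\delta\to0$ we have $\la u,s\ra^2/\|u\|^2\to k\pi/(2q)$, which saturates Eq.~(\ref{layer}). For $\delta\to0$ followed by $q_*\to\infty$ the same ratio tends to zero. All widths in $0<\Gamma<k\Gamma_1$ therefore occur.

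\end{document}
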